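\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the barotropic Euler limit]
{A short proof of the hydrodynamic limit from nonlinear
Fokker--Planck to barotropic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrillo and Koo derived the barotropic Euler equations from a kinetic
Fokker--Planck equation with general degenerate diffusion. The main work in
their proof is to control the difference between the kinetic stress tensor and
the pressure. We obtain this control from one application of Young's inequality,
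with one velocity coordinate stretched. This gives a short proof of their
theorem, with explicit constants and without their doubling hypothesis.
\end{abstract}

\maketitle

\section{The theorem}

We study the limit $\e\to0$ from the kinetic equation
\begin{equation}\label{FP}
\partial_t f+v\cdot\nabla_x f=\frac1\e\dive_v J_f,
\qquad J_f:=\nabla_vL(f)+(v-u_f)f,
\end{equation}
where $t\in[0,T]$, $x,v\in\R^N$ and $N\ge1$, to the Euler equations
\begin{equation}\label{Euler}
\partial_t\rho+\dive(\rho u)=0,\qquad
\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla P(\rho)=0 .
\end{equation}
The density, velocity and stress tensor of $f$ are defined by
\[
\rho_f=\int f\,dv,\qquad \rho_fu_f=\int vf\,dv,\qquad
S_f=\int(v-u_f)\otimes(v-u_f)f\,dv,
\]
with $u_f=0$ if $\rho_f=0$. Matrices carry the operator norm, so
$|A:B|\le N|A||B|$.

\subsection*{Diffusion and pressure}
Let $\psi\in C([0,\infty))\cap C^2((0,\infty))$, and put
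$\Psi(s)=\int_0^s\psi$ and $L(s)=s\psi(s)-\Psi(s)$. Keeping the labels of
\cite{CK}, we assume for $s>0$ that
\[
\text{(A1)}\ \ \psi'(s)>0,\qquad
\text{(A2)}\ \ \psi(0)=0,\qquad
\text{(A4)}\ \ \psi'(s)+s\psi''(s)\ge0 .
\]
By (A4), $L'(s)=s\psi'(s)$ is nondecreasing, so $\psi(s)\to\infty$ as
$s\to\infty$. We may therefore set
\[
g(y)=\psi^{-1}(y_+),\qquad n(a)=\int g\bigl(a-\tfrac12|v|^2\bigr)\,dv ,
\]
and $n$ is an increasing homeomorphism of $[0,\infty)$. The enthalpy, internal
energy and pressure are
\[
h=n^{-1},\qquad \Phi(r)=\int_0^rh,\qquad P(r)=rh(r)-\Phi(r).
\]
The last assumption is
\[
\text{(A5)}\ \ h\text{ is twice differentiable and }r|h''(r)|\le Kh'(r)
\text{ for }r>0 .
\]

\subsection*{Entropies}
For a function $F$ on $[0,\infty)$ write $F(a|b)=F(a)-F(b)-F'(b)(a-b)$. For
$U=(\rho,\rho u)$ and $U_f=(\rho_f,\rho_fu_f)$ put
\[
\eta(U)=\tfrac12\rho|u|^2+\Phi(\rho),\qquad
\eta(U_f|U)=\tfrac12\rho_f|u_f-u|^2+\Phi(\rho_f|\rho)\ge0 .
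\]
Let $H(f)=\frac12|v|^2f+\Psi(f)$. A function $f=f(v)\ge0$ is \emph{admissible}
if $f$ and $H(f)$ are integrable. Its entropy gap and its dissipation are
\[
D(f)=\int H(f)\,dv-\eta(U_f)
=\int\Bigl(\tfrac12|v-u_f|^2f+\Psi(f)\Bigr)dv-\Phi(\rho_f),
\qquad I(f)=\int_{\{f>0\}}\frac{|J_f|^2}{f}\,dv ,
\]
with $I(f)=\infty$ unless $L(f)\in W^{1,1}_{\rm loc}$. This is the usual meaning
of $\int f|\nabla_v\psi(f)+v-u_f|^2dv$ for nonsmooth $f$.

Like \cite{CK}, we use the classical generalized logarithmic Sobolev inequality
\cite{CJMTU,CGH}: under (A1), (A2) and (A4), every admissible $f$ satisfies
\begin{equation}\label{LSI}
2D(f)\le I(f).
\end{equation}
For completeness, its known proof is reproduced in Appendix~\ref{app:LSI}.

\subsection*{Solutions}
An \emph{entropy solution} of \eqref{FP} is a distributional solution
$0\le f\in L^\infty(0,T;L^1_{x,v})$, continuous in time in the sense of
distributions, with $f(0)=f_0$ and
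\begin{equation}\label{ent}
\iint H(f(t))\,dx\,dv+\frac1\e\int_0^t\!\!\int I(f)\,dx\,ds
\le\iint H(f_0)\,dx\,dv<\infty\qquad(0\le t\le T).
\end{equation}
As in \cite{CK}, such solutions are taken as given.

A \emph{classical solution} of \eqref{Euler} is a solution
$(\rho,u)\in C^1([0,T]\times\R^N)$ with $\rho\ge0$ and with $\rho,u,\nabla u$
bounded. These are the bounds used in \cite[\S\S6.2--6.3]{CK}. Vacuum is
allowed. There the momentum equation is understood in its usual velocity form:
$\partial_tu+u\cdot\nabla u=0$ a.e.\ on $\{\rho=0\}$. This convention is
implicit in the relative entropy identity \cite[Lemma~6.4]{CK}, and
Appendix~\ref{app:vac} explains why the theorem must be read with it.

\begin{theorem}\label{main}
Assume \textup{(A1), (A2), (A4), (A5)}. Let $(\rho,u)$ be a classical solution
of \eqref{Euler}. For $\e\in(0,1]$ let $f^\e$ be an entropy solution of
\eqref{FP} with $\|f_0^\e\|_{L^1}=\|\rho_0\|_{L^1}=1$, and denote its moments by
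$\rho^\e,u^\e,U^\e,S^\e$. Put
\begin{gather*}
\kappa=K+2,\qquad \ell=N\|\nabla u\|_{L^\infty},\qquad
E_0^\e=\iint H(f_0^\e)\,dx\,dv,\\
\cE^\e(t)=\int\bigl(\eta(U^\e|U)+D(f^\e)\bigr)(t,x)\,dx .
\end{gather*}

\textup{(a)} We have $D(f^\e)\ge0$ and, for $0\le t\le T$,
\begin{equation}\label{stab}
\cE^\e(t)+\frac1{2\e}\int_0^t\!\!\int I(f^\e)\,dx\,ds
\le e^{\kappa\ell t}\bigl(\cE^\e(0)+2\kappa\ell^2E_0^\e\,t\,\e\bigr).
\end{equation}

\textup{(b)} Suppose that the data are well prepared:
\begin{equation}\label{prep}
\int\eta(U_0^\e)\,dx\le C_A,\qquad
\int\eta(U_0^\e|U_0)\,dx\le C_A\e^{1/2},\qquad
E_0^\e\le\int\eta(U_0^\e)\,dx+C_A\e^{1/2}.
\end{equation}
Then
\begin{equation}\label{rate}
\sup_{0\le t\le T}\int\eta(U^\e|U)\,dx\le\sup_{0\le t\le T}\cE^\e(t)
\le C_*\e^{1/2},\qquad C_*=2C_A(1+2\kappa\ell^2T)e^{\kappa\ell T}.
\end{equation}
Moreover, as $\e\to0$,
\[
\rho^\e\to\rho,\qquad \rho^\e u^\e\to\rho u,\qquad
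\rho^\e u^\e\otimes u^\e\to\rho u\otimes u,\qquad S^\e\to P(\rho)\Id
\]
in $L^\infty(0,T;L^1(\R^N))$.
\end{theorem}

\section{Previous results and what is new}

Carrillo and Koo \cite[Theorem~6.1]{CK} established part (b), with $S^\e$
converging in $L^1_{\rm loc}([0,T]\times\R^N)$, under the further hypothesis
(A3) that $(\psi^{-1})'$ satisfies a two-sided doubling condition. Conditions
\eqref{prep} are their (H0)--(H2). To our knowledge, theirs is the only previous
proof.

Its core is a bound for $S_f-P(\rho_f)\Id$ in terms of $D(f)$. They deduce it
from a weighted $L^1$ bound on the difference between $f$ and its local
equilibrium \cite[Proposition~5.1]{CK}. To prove that bound, they lift $f$ to
dimension $N+1$, average over half-spheres, and split the result into parts near
and far from a critical radius. They then rearrange the near part and prove a
second-difference inequality for doubling weights. The method goes back to
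Berthelin and Vasseur \cite{BV} and to Koo and Song \cite{KS}, who treated
power-law pressures.

Two later papers study $L(s)=s^m$ with friction $vf$ in place of $(v-u_f)f$.
Carrillo, Koo and Song \cite{CKS} estimate the stress by integration by parts
and a Csisz\'ar--Kullback inequality, assuming pointwise bounds on the
macroscopic quantities. Bouin, Dolbeault and Mellet \cite{BDM} prove a diffusion
limit by a kinetic relative entropy method. Neither paper treats general $L$.

The new ingredient here is Lemma~\ref{stress}, which estimates the stress
directly. Its proof takes a few lines and replaces all of \cite[\S5]{CK}. The
weighted $L^1$ bound is not needed, and neither are the dyadic estimates on $h$
in \cite[\S2]{CK}. In addition, Scheff\'e's lemma replaces the case analysis of
\cite[\S6.3]{CK}. No result of \cite{CK} is used. The shorter proof also gives
three improvements.
\begin{itemize}
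\item Hypothesis (A3) is removed. For example, $\psi(s)=\log(1+s)$ violates (A3)
but satisfies our hypotheses for $N=2$. Indeed $n(a)=2\pi(e^a-1-a)$ obeys
$n|n''|\le(n')^2$, which is (A5) with $K=1$.
\item The stress converges uniformly in time and globally in space.
\item By \eqref{stab}, the relative entropy is $O(\e)$ whenever
$\cE^\e(0)=O(\e)$ and $E_0^\e=O(1)$.
\end{itemize}

The surrounding argument is the relative entropy method \cite{Da,BV}. We keep
the kinetic part of the entropy in the functional and absorb the error into the
dissipation, as in \cite{BDM}. For linear diffusion, a rate $O(\e)$ is obtained
in \cite{ST}. Comparison with isotropically rescaled equilibria appears in
\cite{DT}, and comparison with anisotropic Gaussians is classical for the
Boltzmann entropy. Under (A4), inequality \eqref{sqrt} below could also be
derived from the generalized Talagrand inequality \cite{CGH}. Our proof of it
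uses neither optimal transport nor the convexity of $L$.

\section{The stress estimate}

Let $G(y)=\int_0^yg$, which vanishes for $y\le0$. Young's inequality for the
inverse functions $\psi$ and $g$ reads
\begin{equation}\label{Young}
sy\le\Psi(s)+G(y)\qquad(s\ge0,\ y\in\R),
\end{equation}
with equality when $s=g(y)$. By Fubini's theorem and $n=h^{-1}$,
\begin{equation}\label{dual}
\int G\bigl(h(r)-\tfrac12|v|^2\bigr)\,dv=\int_0^{h(r)}n(a)\,da
=rh(r)-\Phi(r)=P(r).
\end{equation}

\begin{lemma}\label{stress}
For every admissible $f$ and every unit vector $\omega$,
\begin{equation}\label{sqrt}
\Bigl(\sqrt{\omega\cdot S_f\,\omega}-\sqrt{P(\rho_f)}\Bigr)^2\le2D(f).
\end{equation}
In particular $D(f)\ge0$, and
\begin{equation}\label{key}
|S_f-P(\rho_f)\Id|\le2\sqrt{2P(\rho_f)D(f)}+2D(f).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $r:=\rho_f>0$ and, after a translation and an orthogonal change of
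variables, $u_f=0$ and $\omega=e_1$. Put $p=P(r)>0$ and
$\sigma=\int v_1^2f\,dv>0$. For $\lambda>0$, apply \eqref{Young} with
\[
s=f(v),\qquad y=h(r)-\tfrac12\bigl(\lambda^2v_1^2+v_2^2+\dots+v_N^2\bigr),
\]
and integrate in $v$. By \eqref{dual} and a change of variable in $v_1$, the
integral of $G(y)$ is $p/\lambda$. Hence
\[
rh(r)-\tfrac12(\lambda^2-1)\sigma\le\int H(f)\,dv+\frac p\lambda .
\]
Since $rh(r)=\Phi(r)+p$, this says
\[
D(f)\ge p\Bigl(1-\frac1\lambda\Bigr)-\tfrac12(\lambda^2-1)\sigma .
\]
For $\lambda=\sqrt{p/\sigma}$ the right side is $\frac12(\sqrt\sigma-\sqrt p)^2$,
which proves \eqref{sqrt}. With $d=|\sqrt\sigma-\sqrt p|$ we have
$|\sigma-p|\le2\sqrt p\,d+d^2$. As $S_f$ is symmetric, the supremum over
$\omega$ gives \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We write $f,\cE,E_0,D,I$ for $f^\e,\cE^\e,E_0^\e,D(f^\e),I(f^\e)$, and put
$w=u^\e-u$.

\subsection*{Step 1. Three routine facts}

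\emph{The pressure.} We have $P'=rh'$, so (A5) gives
$|P''|\le\kappa h'=\kappa\Phi''$. Thus $P'$ has a limit at $0$, and this limit
is $0$ because $0\le P(r)\le rh(r)$. So $P\in C^1([0,\infty))$, and both
functions $\kappa\Phi\pm P$ are convex. Therefore
\begin{equation}\label{PPhi}
|P(a|b)|\le\kappa\,\Phi(a|b)\qquad(a,b\ge0).
\end{equation}
The case $b=0$, together with $D\ge0$ and \eqref{ent}, gives
\begin{equation}\label{Pbound}
\int P(\rho^\e)\,dx\le\kappa\int\Phi(\rho^\e)\,dx\le\kappa E_0 .
\end{equation}

\emph{The kinetic conservation laws.} By \eqref{ent} and Cauchy--Schwarz,
$J_f\in L^1_{t,x,v}$. For a.e.\ $(t,x)$ we have
$\int J_f\,dv=\int\nabla_vL(f)\,dv=0$. Indeed, on almost every line parallel to
a velocity axis, $L(f)$ has an integrable derivative and $f$ is integrable, so
$L(f)$ tends to zero at both ends. Let $\chi\in C_c^\infty(\R^N)$ equal $1$ near
$0$. Testing \eqref{FP} with $(1,v)\chi(v/R)$ and letting $R\to\infty$ gives
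\begin{equation}\label{cons}
\partial_t\rho^\e+\dive(\rho^\e u^\e)=0,\qquad
\partial_t(\rho^\e u^\e)+\dive\int v\otimes v\,f\,dv=0 .
\end{equation}
By the continuity equations, $\rho^\e(t)$ and $\rho(t)$ have mass $1$ for all $t$.

\emph{The Euler solution.} On $\{\rho>0\}$, equations \eqref{Euler} give
\begin{equation}\label{noncons}
(\partial_t+u\cdot\nabla)h(\rho)=-P'(\rho)\dive u,\qquad
(\partial_t+u\cdot\nabla)u=-\nabla h(\rho).
\end{equation}
So the derivatives of $h(\rho)$ are bounded on bounded subsets of $\{\rho>0\}$.
As $h(\rho)$ is continuous and vanishes elsewhere, it is locally Lipschitz on
$[0,T]\times\R^N$, with zero derivatives a.e.\ on $\{\rho=0\}$. Thus
\eqref{noncons} holds a.e.\ on $[0,T]\times\R^N$.

\subsection*{Step 2. The entropy estimate}
Let $\varphi=h(\rho)-\frac12|u|^2+u\cdot v$. Expanding the definitions gives
\begin{equation}\label{split}
\cE=\iint H(f)\,dx\,dv-\iint\varphi f\,dx\,dv+\int P(\rho)\,dx .
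\end{equation}
All three terms are bounded on $[0,T]$. By \eqref{noncons} and the continuity
equation,
\begin{align*}
(\partial_t+v\cdot\nabla_x)\varphi
&=\nabla u:(v-u)\otimes(v-u)-P'(\rho)\dive u,\\
\partial_tP(\rho)+\dive\bigl(P(\rho)u\bigr)
&=\bigl(P(\rho)-\rho P'(\rho)\bigr)\dive u .
\end{align*}
The function $\varphi$ is affine in $v$, with bounded and locally Lipschitz
coefficients. Test \eqref{cons} with these coefficients times $\chi(x/R)$, as is
allowed by mollification, and let $R\to\infty$. Since $(1+|v|^2)f$ is
integrable, the terms containing $\nabla\chi$ are $O(1/R)$, and the others
converge by dominated convergence. The two identities above thus yield
\begin{align*}
\Bigl[\iint\varphi f\,dx\,dv\Bigr]_0^t
&=\int_0^t\!\!\int\Bigl(\nabla u:(S^\e+\rho^\e w\otimes w)
-\rho^\e P'(\rho)\dive u\Bigr)dx\,ds,\\
\Bigl[\int P(\rho)\,dx\Bigr]_0^t
&=\int_0^t\!\!\int\bigl(P(\rho)-\rho P'(\rho)\bigr)\dive u\,dx\,ds .
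\end{align*}
Insert these and \eqref{ent} into \eqref{split}:
\[
\cE(t)+\frac1\e\int_0^t\!\!\int I\,dx\,ds\le\cE(0)
-\int_0^t\!\!\int\nabla u:\Bigl(S^\e-P(\rho^\e)\Id+\rho^\e w\otimes w
+P(\rho^\e|\rho)\Id\Bigr)dx\,ds .
\]
By \eqref{key}, \eqref{LSI} and \eqref{PPhi}, the last integrand is at most, in
absolute value,
\[
\ell\Bigl(2\sqrt{P(\rho^\e)I}+2D+\rho^\e|w|^2+\kappa\Phi(\rho^\e|\rho)\Bigr)
\le\frac I{2\e}+2\e\ell^2P(\rho^\e)+\kappa\ell\bigl(D+\eta(U^\e|U)\bigr).
\]
Using \eqref{Pbound}, we obtain
\[
\cE(t)+\frac1{2\e}\int_0^t\!\!\int I\,dx\,ds
\le\cE(0)+2\kappa\ell^2E_0\,t\,\e+\kappa\ell\int_0^t\cE(s)\,ds .
\]
Gronwall's lemma gives \eqref{stab}. Under \eqref{prep} we have $E_0\le2C_A$ and
$\cE(0)\le2C_A\e^{1/2}$, and \eqref{rate} follows.

\subsection*{Step 3. Strong convergence}
Take any $\e_k\to0$ and $t_k\in[0,T]$, and put $a_k=\rho^{\e_k}(t_k)$ and
$b_k=\rho(t_k)$. By \eqref{rate}, along a subsequence we have $t_k\to t$ and
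\[
\Phi(a_k|b_k)=\int_{b_k}^{a_k}\bigl(h(s)-h(b_k)\bigr)ds\to0
\quad\text{a.e.\ in }\R^N .
\]
Now $b_k\to\rho(t)$ pointwise, and $h$ is continuous and strictly increasing.
Hence $a_k\to\rho(t)$ a.e. All these functions are probability densities, so by
Scheff\'e's lemma both $a_k$ and $b_k$ converge to $\rho(t)$ in $L^1(\R^N)$.
Since $\e_k$ and $t_k$ were arbitrary,
\[
\sup_{0\le t\le T}\|\rho^\e(t)-\rho(t)\|_{L^1}\to0 .
\]

For the other quantities we have the following pointwise bounds, the last by
\eqref{key} and \eqref{PPhi}:
\begin{align*}
|\rho^\e u^\e-\rho u|&\le\rho^\e|w|+|u|\,|\rho^\e-\rho|,\\
|\rho^\e u^\e\otimes u^\e-\rho u\otimes u|
&\le\rho^\e|w|^2+2|u|\,\rho^\e|w|+|u|^2|\rho^\e-\rho|,\\
|S^\e-P(\rho)\Id|
&\le2\sqrt{2P(\rho^\e)D}+2D+\kappa\Phi(\rho^\e|\rho)+P'(\rho)|\rho^\e-\rho| .
\end{align*}
The functions $u$ and $P'(\rho)$ are bounded. By Cauchy--Schwarz and
\eqref{Pbound},
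\[
\int\rho^\e|w|\,dx\le\sqrt{2\cE},\qquad
\int\sqrt{P(\rho^\e)D}\,dx\le\sqrt{\kappa E_0\cE}.
\]
So, by \eqref{rate}, all three right sides tend to zero in $L^1(\R^N)$,
uniformly in $t$. This proves Theorem~\ref{main}. \qed

\appendix

\section{The classical inequality \texorpdfstring{\eqref{LSI}}{(3)}}
\label{app:LSI}

We recall the transport proof \cite{CGH,Mc} to confirm that \eqref{LSI} holds
under exactly our hypotheses. Assume $u_f=0$, $\rho_f>0$ and $I(f)<\infty$. Then
$(1+|v|)\nabla L(f)\in L^1$ by Cauchy--Schwarz. The equilibrium
$M=g(h(\rho_f)-\frac12|v|^2)$ has compact support and mass $\rho_f$. By
\eqref{dual} and the equality case of \eqref{Young},
$\int H(M)\,dv=\Phi(\rho_f)$.

By the theorems of Brenier and McCann \cite{Br,Mc}, the gradient $\tau$ of a
convex function on $\R^N$ pushes $f\,dv$ forward to $M\,dv$. It can be taken
bounded, because $M$ has compact support. Its a.e.\ derivative $Q$ is symmetric
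and nonnegative, satisfies $f=M(\tau)\det Q$ a.e.\ on $\{f>0\}$, and obeys
$\tr Q\le\dive\tau$ in the sense of distributions. By mollification and Fatou's
lemma, the last property gives
\begin{equation}\label{ibp}
\int\phi\,(N-\tr Q)\,dv\ge\int\nabla\phi\cdot(\tau-v)\,dv
\end{equation}
for every compactly supported $\phi\in W^{1,1}$ with $\phi\ge0$.

For $s>0$, the function $z\mapsto z^N\Psi(sz^{-N})$ has derivative
$-Nz^{N-1}L(sz^{-N})$. This is nondecreasing in $z>0$, since $L(y)/y$ is
nonnegative and nondecreasing by (A4). The tangent line at $z=1$ and the
inequality $N(\det Q)^{1/N}\le\tr Q$ therefore give
\[
\det Q\;\Psi(f/\det Q)\ge\Psi(f)+L(f)(N-\tr Q)\quad\text{a.e.\ on }\{f>0\}.
\]
The left side equals $f\,\Psi(M(\tau))/M(\tau)\ge0$, so its integral is
$\int\Psi(M)\,dv$.

Let $0\le\chi\le1$ be a smooth, radial, nonincreasing cutoff equal to $1$ for
$|v|\le\|\tau\|_\infty$. Then $\nabla\chi\cdot(\tau-v)\ge0$. Multiply the last
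display by $\chi$, integrate, apply \eqref{ibp} to $\phi=\chi L(f)$, and let
$\chi\uparrow1$. This gives
\[
\int\Psi(M)\,dv\ge\int\Psi(f)\,dv+\int\nabla L(f)\cdot(\tau-v)\,dv .
\]
Since $\int|v|^2M\,dv=\int|\tau|^2f\,dv$, we conclude that
\[
-D(f)\ge\int\Bigl(J_f\cdot(\tau-v)+\tfrac12f|\tau-v|^2\Bigr)dv
\ge-\tfrac12I(f).
\]

\section{The convention in vacuum}\label{app:vac}

This remark is not used in the proof. The conservative equations \eqref{Euler}
do not constrain $u$ inside a vacuum region, whereas $\eta(U^\e|U)$ depends on
$u$ there. If $u$ is left arbitrary in vacuum, the rate $\e^{1/2}$ is lost, as
follows.

Let $P(r)=r^\gamma$ with $1<\gamma<\min\{2,1+2/N\}$. Let $(\rho,u)$ be a
classical solution of mass $1$ that vanishes on $[0,T]\times B$ for a ball $B$.
Choose $\zeta\in C_c^\infty(B)$ with $\int\zeta^2=1$, and put
$\tilde u=u+t\zeta e_1$. Then $(\rho,\tilde u)$ solves the conservative
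equations with the same initial data.

Let $f^\e$ be any entropy solution starting from the local equilibrium with
velocity $u_0$ and density $(1-\delta)\rho_0+\delta\zeta^2$, where
$\delta=\e^{1/(2\gamma)}$. The initial relative entropy is
$O(\delta^2+\delta^\gamma)$, so \eqref{prep} holds. Theorem~\ref{main} gives
$\int_B\rho^\e|u^\e|^2dx=O(\e^{1/2})$. By the continuity equation,
$y=(\int\rho^\e\zeta^2dx)^{1/2}$ satisfies $|(y^2)'|\le C\e^{1/4}y$, and
$y(0)=c\sqrt\delta$ with $c>0$. Hence, at time $T$,
\[
\Bigl(\int\rho^\e|u^\e-\tilde u|^2dx\Bigr)^{1/2}\ge Ty(T)-O(\e^{1/4})
\ge cT\e^{1/(4\gamma)}-O(\e^{1/4}).
\]
So the relative entropy with respect to $(\rho,\tilde u)$ is not $O(\e^{1/2})$.

\end{document}
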